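\documentclass[10pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{teor}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{corol}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\K}{K\"{a}hler}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\varepsilon}
\newcommand{\del}{\partial}
\newcommand{\ddb}{i\,\partial\bar\partial}
\newcommand{\s}{\mathbf{s}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Desingularizing by an energy estimate]
{Desingularizing constant scalar curvature K\"{a}hler orbifolds by an
energy estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Arezzo and Pacard on constant
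scalar curvature \K\ metrics on blow ups and on desingularizations of
orbifolds. The theory of elliptic operators in weighted spaces is
replaced by one coercivity inequality in the ordinary Sobolev space
$H^2$. The proof covers all dimensions $m\geq 2$, orbifold ALE spaces
and the Futaki nondegenerate case.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M,\omega)$ be a compact connected \K\ orbifold of complex
dimension $m\geq2$ whose singularities, if any, are isolated, and let
$p_1,\ldots,p_n$ be distinct points of $M$. Near $p_j$ the orbifold is
modeled on $\C^m/\Gamma_j$, where the finite group
$\Gamma_j\subset U(m)$ acts freely off the origin and is trivial if
$p_j$ is a smooth point. Arezzo and Pacard \cite{AP} found conditions
under which constancy of the scalar curvature can be preserved when
small neighborhoods of the $p_j$ are replaced by ALE spaces. Our
purpose is to give a simpler proof of their result.

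\medskip

By an {\em ALE space} with group $\Gamma_j$ we mean a connected \K\
manifold, or orbifold with isolated singularities, $(N_j,\eta_j)$ which
is the union of a compact set and of a neighborhood of infinity in
$\C^m/\Gamma_j$, on which
\begin{equation}\label{eq:ale}
\eta_j=\ddb\,\big(\tfrac12|u|^2+\tilde\varphi_j\big),\qquad
\tilde\varphi_j=
\begin{cases}
a_j\,|u|^{4-2m}+\mathcal O(|u|^{3-2m}) & \text{if } m\geq3,\\
a_j\,\log|u|+\mathcal O(|u|^{-1}) & \text{if } m=2.
\end{cases}
\end{equation}
Here $a_j\in\R$, and the derivatives of order $k$ of
$\mathcal O(|u|^q)$ are bounded by $c_k|u|^{q-k}$ for all $k\geq0$. (In
\cite{AP} this is required for $k\geq2$. Since $q\leq-1$, integration
from infinity shows that the two conventions differ by an affine
function, which does not affect $\eta_j$.)

\medskip

Following \cite{AP}, we call $(M,\omega)$ {\em nondegenerate} if no
holomorphic vector field $\Xi\not\equiv0$ on $M$ has a zero. We call it
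{\em Futaki nondegenerate} if, for each holomorphic $\Xi\not\equiv0$
which has a zero, the Futaki invariant $\mathcal F(\Xi,\cdot)$ has
nonzero differential at $[\omega]$ as a function of the \K\ class. The
first condition is a special case of the second. Finally,
\[
M_\e=M\sqcup_{p_1,\e}N_1\sqcup\cdots\sqcup_{p_n,\e}N_n
\]
denotes the result of inserting $N_j$, scaled by $\e$, at $p_j$ (see
Section 2).

\begin{teor}[{\cite[Theorem 1.3]{AP}}]\label{th:main}
Suppose that $(M,\omega)$ has constant scalar curvature and is
nondegenerate or Futaki nondegenerate. For each $j$, let $(N_j,\eta_j)$
be an ALE space with group $\Gamma_j$ and zero scalar curvature. Then,
for every sufficiently small $\e>0$, there is a constant scalar
curvature \K\ form $\tilde\omega_\e$ on $M_\e$, with the following
properties.
\begin{itemize}
\item[(i)] As $\e\to0$, $\tilde\omega_\e\to\omega$ smoothly on compact
subsets of $M^*:=M-\{p_1,\ldots,p_n\}$, and
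$\e^{-2}\tilde\omega_\e\to\eta_j$ smoothly on compact subsets of $N_j$.
\item[(ii)] If the scalar curvature of $\omega$ is positive, or
negative, so is that of $\tilde\omega_\e$.
\item[(iii)] In the nondegenerate case,
$[\tilde\omega_\e]=[\omega]+\e^2([\eta_1]+\cdots+[\eta_n])$.
\end{itemize}
\end{teor}

The proof in \cite{AP} solves nonlinear boundary value problems on the
summands and then matches their Cauchy data. The simplest proof we know
of is the one given for blow ups by Sz\'ekelyhidi \cite{Sz1},
\cite[Chapter 8]{Sz2}, who perturbs a single approximate solution on
$M_\e$. See Biquard--Rollin \cite{BR} and Arezzo--Spotti \cite{AS} for
arguments of this kind on singular spaces. All these proofs rest on the
mapping properties of a fourth order operator between weighted H\"older
spaces on the noncompact pieces, and on a compatible choice of the
weight and of a gluing radius. Boucksom, Jonsson and Trusiani
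\cite{BJT} have a variational approach to existence. It relies on the
deep results of Chen and Cheng \cite{CC} and does not address the
convergence to the ALE metrics.

\medskip

The proof below inverts no operator on a noncompact space. It needs no
weighted H\"older spaces, indicial roots, Green's functions or
intermediate gluing radius. It is based on three observations.

First, up to small and finite rank terms, the linearized operator is
$\cD^*\cD$, where $\cD\varphi$ is $\bar\del$ of the gradient of
$\varphi$. Its quadratic form controls the $H^2$ norm uniformly in $\e$,
by Bochner's formula, Hardy's inequality and Hartogs' theorem. Second,
$\e^{-2}\omega_\e$ has bounded geometry, where $\omega_\e$ is the glued
form. So a correction of size $o(\e^m)$ in $H^2$ is pointwise small, by
interior estimates. Third, the leading nonlinear term is
$\ddb$-exact, so that the nonlinearity is easily estimated in $H^{-2}$.
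It is therefore enough to have an error of size $o(\e^m)$ in $H^{-2}$.
The most naive gluing achieves this when $m\geq3$, and a density argument
does so when $m=2$.

\medskip

Several ingredients are borrowed. The combination of a global $L^2$
bound with local estimates at the smallest scale is Joyce's strategy for
$G_2$ metrics \cite[Chapter 11]{J}. Fine \cite{F} used a lower bound for
the first eigenvalue of $\cD^*\cD$ in an adiabatic limit. The use of
Hartogs' theorem on $N_j$ comes from \cite{AP}, after Kovalev--Singer
\cite{KS}. Varying the \K\ class to compensate for vector fields is due
to LeBrun--Simanca \cite{LS}, and doing so with forms which vanish near
the $p_j$ is taken from \cite{AP}. Removing the kernel by a finite rank
term is a variant of a device of \cite{Sz2}, and our correction for
$m=2$ is a soft substitute for the Green's function correction used
there.

\medskip

No result of these papers is used in the proof. We assume only textbook
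material: the \K\ identities, the local $\del\bar\del$-lemma, the
theorems of Hartogs and Rellich, Poincar\'e's inequality, interior
Schauder and $W^{2,p}$ estimates, and elliptic theory on a compact
orbifold.

\section{Joining the orbifold to the ALE spaces}

Functions are real valued, and regularity at a singular point is
understood in a uniformizing chart. We write $\Ric$ for the Ricci form,
$\tr$ for the trace with respect to the \K\ form, $\Delta=\tr\ddb$, and
$\s=\tr\Ric$, which is half the Riemannian scalar curvature. Constants
$c$ do not depend on $\e$, which is always taken small.

\medskip

Choose $\Gamma_j$-equivariant normal coordinates $z$ at $p_j$, so that
$\omega=\ddb(\frac12|z|^2+\varphi_j)$ with $\varphi_j$ smooth,
invariant and $O(|z|^4)$. Fix $r_0$ small and $R_0\geq1$ large, so that
$\omega$ on $\{|z|\leq3r_0\}$ and $\eta_j$ on $\{|u|\geq R_0/2\}$ are
within $1/10$ of the Euclidean form $\omega_{eucl}$. Put
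\[
M_r:=M-\textstyle\bigcup_j\{|z|<r\},\qquad N_{j,R}:=N_j-\{|u|>R\}.
\]
Then $M_\e$ is the union of $M_{\e R_0}$ and of the $N_{j,2r_0/\e}$,
identified by $z=\e u$ along the {\em necks}
$\{\e R_0\leq|z|\leq2r_0\}$. Let $\rho$ be the function equal to $|z|$
on the necks, to $\e R_0$ on each $N_{j,R_0}$ and to $2r_0$ on
$M_{2r_0}$.

\medskip

Set $\tilde\varphi_{j,\e}(z):=\e^2\tilde\varphi_j(z/\e)$ if $m\geq3$.
If $m=2$ we add the constant $a_j\e^2\log\e$, so that
\begin{equation}\label{eq:log}
\tilde\varphi_{j,\e}=a_j\,\e^2\log|z|+\e^3\,\mathcal O(|z|^{-1}).
\end{equation}
Fix a smooth $\chi:\R\to[0,1]$ equal to $0$ near $(-\infty,1]$ and to
$1$ near $[2,\infty)$. Define $\omega_\e:=\omega$ on $M_{2r_0}$,
$\omega_\e:=\e^2\eta_j$ on $N_{j,R_0}$, and
$\omega_\e:=\omega_{eucl}+\theta+\tilde\theta$ on the $j$-th neck, where
\[
\theta:=\ddb\Big(\chi\big(\tfrac{|z|}{\e R_0}\big)\,\varphi_j\Big),\qquad
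\tilde\theta:=\ddb\Big(\big(1-\chi\big(\tfrac{|z|}{r_0}\big)\big)\,
\tilde\varphi_{j,\e}\Big).
\]
Thus both potentials are kept along the whole neck, and each is cut off
only at the far end. We have
\begin{equation}\label{eq:theta}
|\del^k\theta|\leq c_k\,\rho^{2-k},\qquad
|\del^k\tilde\theta|\leq c_k\,\rho^{-k}(\e/\rho)^{2m-2}.
\end{equation}
At each point, $\theta$ either equals $\omega-\omega_{eucl}$ or is
$O(\e^2)$, and $\tilde\theta$ either equals $\e^2\eta_j-\omega_{eucl}$
or is $O(\e^2)$. So both have norm at most $1/10$, and $\omega_\e$ is a
\K\ form, uniformly equivalent to $\e^2\eta_j$ on $N_{j,2r_0/\e}$. By
(\ref{eq:theta}), the forms $\omega_\e$ have the convergence properties
in Theorem~\ref{th:main}(i), and
\begin{equation}\label{eq:ric}
|\Ric(\omega_\e)|\leq c\,(1+\e^2\rho^{-4})\leq c\,\rho^{-2}.
\end{equation}

The classes $[\omega]$ and $[\eta_j]$ on $M_\e$ are defined by cutting
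off the full potentials $\frac12|z|^2+\varphi_j$ near $p_j$ and
$\frac12|u|^2+\tilde\varphi_j$ near infinity, and extending the
resulting forms $\omega'$ and $\eta_j'$ by zero. The difference
$\omega_\e-\omega'-\e^2\sum\eta'_j$ is $\ddb$ of a function which is
locally constant off the necks. Hence
\begin{equation}\label{eq:class}
[\omega_\e]=[\omega]+\e^2([\eta_1]+\cdots+[\eta_n]).
\end{equation}

\begin{lemma}\label{le:error}
The function $f_\e:=\s(\omega_\e)-\s(\omega)$ satisfies
$|\nabla^kf_\e|\leq c_k\,\rho^{-k}(\e/\rho)^{2m-2}$.
\end{lemma}

\begin{proof}
We have $f_\e=0$ on $M_{2r_0}$ and $f_\e=-\s(\omega)$ on $N_{j,R_0}$. On
a neck, write $S(\theta):=\s(\omega_{eucl}+\theta)$. This is a smooth
function of the $2$-jet of $\theta$ and $S(0)=0$, so
\[
S(\theta+\tilde\theta)-S(\theta)-S(\tilde\theta)
=\int_0^1\!\!\int_0^1\del_t\del_{t'}\,S(t\theta+t'\tilde\theta)\,dt\,dt'.
\]
Dilate the region $|z|\sim r$ to unit size. By (\ref{eq:theta}) the
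right hand side becomes $O(r^2\cdot(\e/r)^{2m-2})$ in every $\cC^k$, and
undoing the dilation multiplies scalar curvatures by $r^{-2}$. So this
term obeys the stated bound. So does $S(\theta)-\s(\omega)$, whose
$k$-th derivatives are $O(\rho^{-k})$ and which vanishes for
$\rho\geq2\e R_0$. Finally, $S(\tilde\theta)$ vanishes for
$\rho\leq r_0$ and is $O(\e^{2m-2})$ in $\cC^k$ elsewhere.
\end{proof}

\section{Function spaces}

Integrals and norms on $M_\e$ refer to $\omega_\e$. We write
$\|\cdot\|$ for the $L^2$ norm, and
\[
\|\varphi\|_{H^2}^2:=\|\varphi\|^2+\|\nabla\varphi\|^2+\|\nabla^2\varphi\|^2,
\qquad
\|f\|_{H^{-2}}:=\sup_{\|\psi\|_{H^2}\leq1}\int f\,\psi .
\]
By (\ref{eq:theta}), the forms $\e^{-2}\omega_\e$ have uniformly bounded
geometry. That is, each point is the center of a coordinate ball of
fixed radius (in a uniformizing chart of bounded order) on which the
metric, its inverse and their derivatives are bounded independently of
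$\e$. We fix $\alpha\in(0,1)$ and use the corresponding H\"older norms
of a tensor $\sigma$,
\[
|\sigma|_{k,\alpha}:=\sum_{l\leq k}\e^l\sup|\nabla^l\sigma|
+\e^{k+\alpha}\,[\nabla^k\sigma]_\alpha ,
\]
the seminorm being taken over these balls. Note that
$\e^2|\Ric(\omega_\e)|_{0,\alpha}+|f_\e|_{0,\alpha}\leq c$.

\begin{lemma}[Hardy's inequality]\label{le:hardy}
On $M_\e$ we have
$\|\rho^{-1}\varphi\|+\|\rho^{-1}\nabla\varphi\|\leq c\,\|\varphi\|_{H^2}$.
If $m\geq3$, we also have $\|\rho^{-2}\varphi\|\leq c\,\|\varphi\|_{H^2}$.
\end{lemma}

\begin{proof}
Let $1\leq k<m$ and let $v$ be a Lipschitz function with compact support
in $N_j$. Along each ray of the end, integration by parts gives
\[
(m-k)\int_{R_0}^\infty v^2\,r^{2m-2k-1}\,dr\leq
-\int_{R_0}^\infty v\,\del_rv\;r^{2m-2k}\,dr .
\]
By Cauchy--Schwarz, $\int|u|^{-2k}v^2\leq c\int|u|^{2-2k}|\nabla v|^2$
over $\{|u|\geq R_0\}$. On the connected set $N_{j,2R_0}$, Poincar\'e's
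inequality bounds $\int v^2$ by
$c\int|\nabla v|^2+c\int_{R_0\leq|u|\leq2R_0}v^2$. Together these give
$\|\rho^{-k}v\|\leq c\,\|\rho^{1-k}\nabla v\|$ for $v$ supported in
$N_{j,2r_0/\e}\subset M_\e$, since both sides scale in the same way.
Using the cutoff $1-\chi(\rho/r_0)$ we obtain, for every Lipschitz $v$
on $M_\e$,
\[
\|\rho^{-k}v\|\leq c\,\big(\|\rho^{1-k}\nabla v\|+\|v\|\big).
\]
Apply this with $k=1$ to $\varphi$ and $|\nabla\varphi|$, and with $k=2$
to $\varphi$.
\end{proof}

\begin{lemma}\label{le:limit}
Suppose that $\|\psi_\e\|_{H^2}\leq1$ along a sequence $\e\to0$. Then a
subsequence converges, weakly in $H^2_{loc}(M^*)$ and strongly in
$H^1_{loc}(M^*)$, to some $\psi$ in the unit ball of $H^2(M)$. If
moreover $|e_\e|\leq c\,\rho^{-2}$ and $e_\e\to e$ locally uniformly on
$M^*$, then $\int_{M_\e}e_\e\,\psi_\e\to\int_Me\,\psi$ along this
subsequence.
\end{lemma}

\begin{proof}
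Rellich's theorem gives a limit with $\|\psi\|_{H^2(M^*)}\leq1$. It lies
in $H^2(M)$ because points are removable for Sobolev functions in real
dimension at least $2$. By Lemma~\ref{le:hardy},
\[
\int_{\rho\leq r}|e_\e\,\psi_\e|\leq
c\,\|\rho^{-1}\psi_\e\|\,\Big(\int_{\rho\leq r}\rho^{-2}\Big)^{1/2}
\leq c\,r^{m-1},
\]
and the same bound holds in the limit by Fatou's lemma. Letting $r\to0$
proves the last claim.
\end{proof}

\section{The structure of the equation}

Let $\Omega$ be a \K\ form on a compact orbifold, with Ricci form $\Ric$
and scalar curvature $\s$. For a small closed real $(1,1)$-form $h$, put
\[
V(h):=\frac{(\Omega+h)^m}{\Omega^m},\qquad
\cL h:=\Delta\tr h+\langle\Ric,h\rangle .
\]
The Ricci form of $\Omega+h$ is $\Ric-\ddb\log V$. Wedge it with the
closed form $m(\Omega+h)^{m-1}$, and use
$m(m-1)\Ric\wedge h\wedge\Omega^{m-2}
=(\s\tr h-\langle\Ric,h\rangle)\,\Omega^m$. The result is the exact
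formula
\begin{equation}\label{eq:exact}
\s(\Omega+h)\,V(h)=\s+\s\tr h-\cL h
+\frac{\ddb A(h)+\Ric\wedge B(h)}{\Omega^m},
\end{equation}
where
\begin{align*}
A(h)&:=m\,\big(\tr h\;\Omega^{m-1}-\log V(h)\,(\Omega+h)^{m-1}\big),\\
B(h)&:=m\,\big((\Omega+h)^{m-1}-\Omega^{m-1}-(m-1)\,h\wedge\Omega^{m-2}\big).
\end{align*}
In a unitary frame, $A$, $B$ and $V-1-\tr h$ are universal smooth
functions of the components of $h$, vanishing to second order at $h=0$.
In particular $-\cL$ is the linearization of the scalar curvature.
Observe that $B=0$ when $m=2$.

\medskip

Let $\del^\#\varphi$ be the $(1,0)$-gradient of $\varphi$ and
$\cD\varphi:=\bar\del\,\del^\#\varphi$. In a unitary frame their
components are $\varphi_{\bar a}$ and $\varphi_{\bar a\bar b}$.
Integration by parts and the Ricci and Bianchi identities give the
classical formulas
\begin{gather}
\int\varphi_{a\bar b}\,\varphi_{b\bar a}=\int(\Delta\varphi)^2
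=\|\cD\varphi\|^2+\int R_{a\bar b}\,\varphi_b\,\varphi_{\bar a},
\label{eq:bochner}\\
\cL(\ddb\varphi)=\cD^*\cD\varphi-\s_a\,\varphi_{\bar a}.\label{eq:lich}
\end{gather}

The nondegeneracy hypothesis is used only in the next lemma.

\begin{lemma}\label{le:futaki}
On $(M,\omega)$ there are closed real $(1,1)$-forms
$\beta_1,\ldots,\beta_d$, vanishing near the $p_j$, such that
\begin{equation}\label{eq:E}
E(\varphi):=\|\cD\varphi\|^2+\sum_{l=1}^d\Big(\int\varphi\,\cL\beta_l\Big)^2
+\Big(\int\varphi\Big)^2
\end{equation}
is positive for every nonzero $\varphi\in H^2(M)$. In the nondegenerate
case $d=0$.
\end{lemma}

\begin{proof}
By ellipticity of $\cD^*\cD$, the space
$K:=\{\varphi:\cD\varphi=0,\ \int\varphi=0\}$ is finite dimensional and
consists of smooth functions. If $0\neq\varphi\in K$, then
$\Xi=\del^\#\varphi$ is a nontrivial holomorphic vector field, and it
vanishes where $\varphi$ is maximal. So $K=0$ in the nondegenerate case.

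In general, let $\omega_t=\omega+t\beta$ with $\beta$ closed, real and
of type $(1,1)$. By definition
$\mathcal F(\Xi,[\omega_t])=\int\Xi\psi_t\,dv_t$, where the Ricci
potential $\psi_t$ is the function of mean zero for which
$\Delta_t\psi_t-\s(\omega_t)$ is constant. Thus $\psi_0=0$ and
$\Delta\dot\psi_0+\cL\beta$ is constant, whence
\[
\frac{d}{dt}\Big|_{t=0}\mathcal F(\Xi,[\omega_t])=\int\Xi\dot\psi_0
=-\int\varphi\,\Delta\dot\psi_0=\int\varphi\,\cL\beta .
\]
By Futaki nondegeneracy, the functionals
$\varphi\mapsto\int\varphi\,\cL\beta$ therefore span $K^*$. Choose
$\beta_1,\ldots,\beta_d$ giving a basis. By (\ref{eq:lich}), adding
$\ddb v$ to $\beta_l$ does not change its functional on $K$. Subtracting
$\ddb$ of cut off local potentials, we make $\beta_l$ vanish near the
$p_j$.
\end{proof}

The $\beta_l$ extend by zero to $M_\e$. So $E$, and the operators
\[
T\varphi:=\ddb\varphi+\sum_{l=1}^d\Big(\int\varphi\,\cL\beta_l\Big)\beta_l,
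\qquad P\varphi:=\cL\,T\varphi+\int\varphi ,
\]
make sense both on $(M,\omega)$ and on $(M_\e,\omega_\e)$. In the second
case we write $\cL_\e$, $E_\e$, $T_\e$, $P_\e$. The operators $P$ and
$P_\e$ are compact perturbations of $\Delta^2$ and hence have index
zero. By (\ref{eq:lich}),
\begin{equation}\label{eq:form}
\int_M\varphi\,P\varphi=E(\varphi),\qquad
\int_{M_\e}\varphi\,P_\e\varphi
=E_\e(\varphi)-\int_{M_\e}\varphi\,(f_\e)_a\,\varphi_{\bar a}.
\end{equation}
In particular $P:H^2(M)\to H^{-2}(M)$ is an isomorphism.

\medskip

The equation we shall solve on $M_\e$ is
\begin{equation}\label{eq:F}
F_\e(\varphi):=\big(\s(\omega_\e+h)-\s(\omega)-\nu\big)\,V(h)=0,
\qquad h:=T_\e\varphi,\quad\nu:=\int\varphi .
\end{equation}
By (\ref{eq:exact}) we have
$F_\e(\varphi)=f_\e-P_\e\varphi+Q_\e(\varphi)$, where
\begin{equation}\label{eq:Q}
Q_\e(\varphi)=\frac{\ddb A(h)+\Ric\wedge B(h)}{\omega_\e^m}+f_\e\tr h
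-\s(\omega)\,(V-1-\tr h)-\nu\,(V-1).
\end{equation}

\section{Inverting the linearized operator}

The following inequality is the heart of the proof.

\begin{prop}\label{pr:energy}
For all small $\e$ and all $\varphi\in H^2(M_\e)$, we have
$\|\varphi\|_{H^2}^2\leq c\,E_\e(\varphi)$.
\end{prop}

\begin{proof}
Otherwise there are a sequence $\e\to0$ and functions $\varphi_\e$ with
$\|\varphi_\e\|_{H^2}=1$ and $E_\e(\varphi_\e)\to0$. We pass to
subsequences freely. The Hessian of $\varphi$ consists of $\cD\varphi$,
its conjugate and $\ddb\varphi$. So (\ref{eq:bochner}) and
(\ref{eq:ric}) give
\begin{equation}\label{eq:garding}
1\leq c\,E_\e(\varphi_\e)+c\int\big(\varphi_\e^2+|\nabla\varphi_\e|^2\big)
+c\int\e^2\rho^{-4}\,|\nabla\varphi_\e|^2 .
\end{equation}
We show that both integrals tend to $0$, which is absurd. Let $r>0$ be
small.

\medskip

{\bf Step 1.} Lemma~\ref{le:limit} gives a limit $\varphi\in H^2(M)$ and
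shows that $E(\varphi)=0$. By Lemma~\ref{le:futaki}, $\varphi=0$. Hence
the part of the first integral over $\{\rho\geq r\}$ tends to $0$. The
part over $\{\rho\leq r\}$ is at most $c\,r^2$ by Lemma~\ref{le:hardy},
and $r$ is arbitrary.

\medskip

{\bf Step 2.} On $N_{j,2r_0/\e}$, let $\Xi_\e$ be the $(1,0)$-gradient
of $\e^{m-2}\varphi_\e$ with respect to $\e^{-2}\omega_\e$. In this
rescaled metric, which converges to $\eta_j$, the $L^2$ norms of
\[
(\rho/\e)^{-1}\,\Xi_\e,\qquad\nabla\Xi_\e,\qquad\bar\del\,\Xi_\e
\]
are equal to the $L^2$ norms of $\rho^{-1}\del^\#\varphi_\e$,
$\nabla\del^\#\varphi_\e$, $\cD\varphi_\e$ over the same set in the
metric $\omega_\e$. The first two are bounded, by Lemma~\ref{le:hardy},
and the third tends to $0$. By Rellich's theorem, $\Xi_\e$ converges in
$L^2_{loc}(N_j)$ to a holomorphic vector field $\Xi$ with
\[
\int_{|u|>R_0}|u|^{-2}\,|\Xi|^2<\infty .
\]
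Lift $\Xi$ to $\{|u|>R_0\}\subset\C^m$. By Hartogs' theorem its
components extend to entire functions, so the mean of $|\Xi|^2$ over
$\{|u|=R\}$ is nondecreasing in $R$. As
$\int^\infty R^{2m-3}\,dR=\infty$, the field $\Xi$ vanishes on the end,
and hence on all of $N_j$.

Therefore the part of the second integral in (\ref{eq:garding}) over
$\{\rho\leq\e/r\}=\bigcup_jN_{j,1/r}$ tends to $0$. The part over
$\{\rho\geq\e/r\}$ is at most
$r^2\,\|\rho^{-1}\nabla\varphi_\e\|^2\leq c\,r^2$, and $r$ is arbitrary.
\end{proof}

We give $X:=\cC^{4,\alpha}(M_\e)$ and $Y:=\cC^{0,\alpha}(M_\e)$ the
norms
\[
\|\varphi\|_X:=\e^{-m}\|\varphi\|_{H^2}+|T_\e\varphi|_{2,\alpha},\qquad
\|f\|_Y:=\e^{-m}\|f\|_{H^{-2}}+\e^2\,|f|_{0,\alpha}.
\]
For fixed $\e$ they are equivalent to the usual ones, by the Schauder
estimate for $\Delta$.

\begin{prop}\label{pr:inverse}
For small $\e$, the operator $P_\e:X\to Y$ is invertible, and
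$\|P_\e^{-1}\|\leq c_1$ with $c_1$ independent of $\e$.
\end{prop}

\begin{proof}
By Lemma~\ref{le:error}, $|\nabla f_\e|\leq c\,\e\rho^{-2}$. So the last
integral in (\ref{eq:form}) is bounded by $c\,\e\|\varphi\|^2_{H^2}$, by
Lemma~\ref{le:hardy}. Proposition~\ref{pr:energy} then gives
$\|\varphi\|_{H^2}^2\leq c\int\varphi\,P_\e\varphi$. With $h$ and $\nu$
as in (\ref{eq:F}), it follows that
\begin{equation}\label{eq:L2}
\|h\|+|\nu|\leq c\,\|\varphi\|_{H^2}\leq c\,\|P_\e\varphi\|_{H^{-2}} .
\end{equation}
Thus $P_\e$ is injective and, having index zero, invertible.

Since $h$ is closed, the \K\ identities show that its Hodge Laplacian is
a constant multiple of $\ddb\tr h$. Apply the interior Schauder
estimates on the balls of Section 3, first to $h$ and then to $\tr h$:
\[
|h|_{2,\alpha}\leq c\,\big(|\tr h|_{2,\alpha}+|h|_{0,\alpha}\big)
\leq c\,\big(\e^2|\Delta\tr h|_{0,\alpha}+|h|_{0,\alpha}\big)
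\leq c\,\big(\e^2|\cL_\e h|_{0,\alpha}+|h|_{0,\alpha}\big).
\]
Interpolation on the same balls gives
$|h|_{0,\alpha}\leq\tau\,|h|_{2,\alpha}+c_\tau\,\e^{-m}\|h\|$ for every
$\tau>0$. Since $\cL_\e h=P_\e\varphi-\nu$, we conclude from
(\ref{eq:L2}) that $|h|_{2,\alpha}\leq c\,\|P_\e\varphi\|_Y$.
\end{proof}

\section{The constant scalar curvature \K\ forms}

\subsection{The nonlinear term}

We say that $\varphi\in X$ is {\em $\delta$-small} if
$|T_\e\varphi|_{2,\alpha}+|\int\varphi|\leq\delta$.

\begin{lemma}\label{le:Q}
There are $\delta_0,c_2>0$, independent of $\e$, with the following
property. If $\delta\leq\delta_0$ and $\varphi,\varphi'$ are
$\delta$-small, then $\omega_\e+T_\e\varphi$ is positive and
\[
\|Q_\e(\varphi)-Q_\e(\varphi')\|_Y\leq
c_2\,(\delta+\e)\,\|\varphi-\varphi'\|_X .
\]
\end{lemma}

\begin{proof}
Positivity is clear. Let $h',\nu'$ correspond to $\varphi'$. If $G$ is
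any of $A$, $B$, $V-1-\tr$, then $|G(h)-G(h')|\leq c\,\delta\,|h-h'|$,
both pointwise and in the norm $|\cdot|_{2,\alpha}$. Since
$\e^2|\Ric|_{0,\alpha}+|f_\e|_{0,\alpha}\leq c$, formula (\ref{eq:Q})
gives
\[
\e^2\,|Q_\e(\varphi)-Q_\e(\varphi')|_{0,\alpha}\leq
c\,(\delta+\e)\,\big(|h-h'|_{2,\alpha}+|\nu-\nu'|\big).
\]
Next multiply (\ref{eq:Q}) by a function $\psi$, integrate, and move
$\ddb$ from $A$ onto $\psi$. Using $|\Ric|\leq c\,\rho^{-2}$ and
$|f_\e|\leq c\,\e\rho^{-1}$, we get
\begin{multline*}
\Big|\int\psi\,\big(Q_\e(\varphi)-Q_\e(\varphi')\big)\Big|\\
\leq c\,\Big(\delta\,\|\psi\|_{H^2}+\delta\,\|\rho^{-2}\psi\|
+\e\,\|\rho^{-1}\psi\|\Big)\big(\|h-h'\|+|\nu-\nu'|\big).
\end{multline*}
The term $\|\rho^{-2}\psi\|$ comes from $B$, so it is absent when $m=2$.
In every dimension, Lemma~\ref{le:hardy} therefore bounds the right hand
side by $c\,(\delta+\e)\,\|\psi\|_{H^2}\|\varphi-\varphi'\|_{H^2}$.
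\end{proof}

\subsection{The starting point}

A function $v\in\cC^\infty_c(M^*)$ can be regarded as a function on
$M_\e$ for small $\e$. For a constant $c_v$ depending on $v$, the
function $\e^mv$ is $c_v\e^m$-small and $\|\e^mv\|_X\leq c_v$.

\begin{lemma}\label{le:start}
For each $\tau>0$ there is $v\in\cC_c^\infty(M^*)$ such that
$\|F_\e(\e^mv)\|_Y\leq\tau$ for all small enough $\e$.
\end{lemma}

\begin{proof}
If $m\geq3$ take $v=0$. Since $2m-2\geq m+1$, Lemmas~\ref{le:hardy} and
\ref{le:error} give
\[
\|f_\e\|_{H^{-2}}\leq c\,\|\rho^2f_\e\|\leq c\,\e^{m+1}\|\rho^{1-m}\|
\leq c\,\e^{m+1},
\]
so that $\|F_\e(0)\|_Y=\|f_\e\|_Y\leq c\,\e$.

Let $m=2$. By (\ref{eq:log}), $\e^{-2}(\omega_\e-\omega)$ converges
smoothly on compact subsets of $M^*$. Hence $\e^{-2}f_\e$ converges
there to some function $f_0$. By Lemma~\ref{le:error},
$|\e^{-2}f_\e|\leq c\,\rho^{-2}$, so
$f_0\in L^{4/3}(M)\subset H^{-2}(M)$.

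Now $\cC_c^\infty(M^*)$ is dense in $H^2(M)$. Indeed, a functional which
annihilates it is given in the charts at the $p_j$ by elements of
$H^{-2}(\R^4)$ supported at the origin. The Fourier transform of such an
element is a polynomial $q$ with $(1+|\xi|^2)^{-1}q\in L^2(\R^4)$, which
forces $q=0$. Since $P:H^2(M)\to H^{-2}(M)$ is onto, we can choose
$v\in\cC_c^\infty(M^*)$ with $\|f_0-Pv\|_{H^{-2}(M)}\leq\tau/2$.

The functions $e_\e:=\e^{-2}f_\e-P_\e v$ are $O(\rho^{-2})$ and converge
to $f_0-Pv$ locally uniformly on $M^*$. Lemma~\ref{le:limit}, applied to
functions $\psi_\e$ realizing $\|e_\e\|_{H^{-2}}$, yields
$\limsup\|e_\e\|_{H^{-2}}\leq\tau/2$. Finally,
\[
F_\e(\e^2v)=\e^2e_\e+Q_\e(\e^2v).
\]
Here $\|\e^2e_\e\|_Y=\|e_\e\|_{H^{-2}}+O(\e^2)$, and
$\|Q_\e(\e^2v)\|_Y\to0$ by Lemma~\ref{le:Q} with $\varphi'=0$.
\end{proof}

\subsection{The proof of Theorem~\ref{th:main}}

The fixed point argument will give uniform convergence of the metrics.
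The following local fact improves it to smooth convergence. As in
\cite{CC}, we view the equation as a pair of second order equations.

\begin{lemma}\label{le:reg}
Let $\Omega_k$ be \K\ forms of class $\cC^{2,\alpha}$ on a ball of
$\C^m$, whose scalar curvatures form a bounded sequence of constants. If
$\Omega_k$ converges uniformly to a \K\ form, then the $\Omega_k$ are
smooth and converge smoothly on compact subsets.
\end{lemma}

\begin{proof}
All bounds below are interior and independent of $k$. Write
$\Omega_k=\ddb\Phi$ with $\Phi$ bounded in $L^2$, using the Poincar\'e
lemma and the $L^2$ solution of $\bar\del$ on a ball
\cite[Theorem 4.4.2]{H}. The Euclidean Laplacian of $\Phi$ is bounded,
so $\Phi$ is bounded in $W^{2,p}$ for all $p<\infty$. Put
$g_{a\bar b}=\Phi_{a\bar b}$ and $G=\log\det(g_{a\bar b})$. For any real
coordinate $x$,
\[
g^{a\bar b}\,G_{a\bar b}=-\s(\Omega_k),\qquad
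g^{a\bar b}\,(\del_x\Phi)_{a\bar b}=\del_xG .
\]
The coefficients converge uniformly, so they are equicontinuous and
uniformly elliptic. Hence the interior $W^{2,p}$ estimate
\cite[Theorem 9.11]{GT} holds with a uniform constant. It bounds first
$G$ and then $\del_x\Phi$ in $W^{2,p}$, so $g$ is bounded in
$\cC^{0,\alpha}$. If $g$ is bounded in $\cC^{l,\alpha}$, Schauder theory
bounds $G$ and then $\del_x\Phi$ in $\cC^{l+2,\alpha}$, so $g$ is
bounded in $\cC^{l+1,\alpha}$. We conclude by induction and Ascoli's
theorem.
\end{proof}

Let $\delta>0$ satisfy $2\delta\leq\delta_0$ and $6c_1c_2\delta\leq1$.
Take $v$ from Lemma~\ref{le:start} with $\tau=\delta/(2c_1)$, and
consider the map
\[
\mathcal N(\varphi):=\varphi+P_\e^{-1}F_\e(\varphi)
=P_\e^{-1}\big(f_\e+Q_\e(\varphi)\big)
\]
on the closed ball of $X$ with center $\e^mv$ and radius $\delta$. For
$\e$ less than some $\e(\delta)\leq\delta$, every element of this ball
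is $2\delta$-small. By Proposition~\ref{pr:inverse} and
Lemmas~\ref{le:Q} and \ref{le:start}, $\mathcal N$ then has Lipschitz
constant at most $c_1c_2(2\delta+\e)\leq1/2$, and moves the center by at
most $\delta/2$. So it has a fixed point in the ball. This is a
$2\delta$-small solution of (\ref{eq:F}).

\medskip

Apply this to a sequence $\delta_k\downarrow0$, $k\geq1$, arranging that
$\e(\delta_k)$ decreases to $0$. For
$\e(\delta_{k+1})\leq\e<\e(\delta_k)$, let $\varphi_\e$ be the solution
obtained with $\delta_k$. The \K\ forms
\[
\tilde\omega_\e:=\omega_\e+T_\e\varphi_\e
\]
are then defined for all small $\e$. They have constant scalar curvature
$\s(\omega)+\int\varphi_\e$, and are smooth by Lemma~\ref{le:reg}
(applied to a constant sequence). Moreover
\[
\sup|\tilde\omega_\e-\omega_\e|_{\omega_\e}
+|\s(\tilde\omega_\e)-\s(\omega)|\longrightarrow0 .
\]
This proves (ii). It also shows that both limits in (i) hold locally
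uniformly, hence smoothly by Lemma~\ref{le:reg}. In the nondegenerate
case $T_\e=\ddb$, so (iii) follows from (\ref{eq:class}). The proof of
Theorem~\ref{th:main} is complete. \hfill$\Box$

\section{Applications and comments}

{\bf Blow ups.} The blow up of $\C^m$ at the origin carries the
Burns--Simanca form $\eta$, which has zero scalar curvature and
satisfies (\ref{eq:ale}); see \cite{Si} and \cite[Chapter 8]{Sz2}.
Normalize it so that $[\eta]$ is minus the Poincar\'e dual of the
exceptional divisor, and take $\eta_j=b_j\,\eta$ with $b_j>0$. If
$(M,\omega)$ is nondegenerate and the $p_j$ are smooth points,
Theorem~\ref{th:main} gives constant scalar curvature \K\ forms on the
blow up in the classes $\pi^*[\omega]-\e^2\sum_jb_j\,PD[E_j]$, where the
$E_j$ are the exceptional divisors. This is \cite[Theorem 1.1]{AP}.

\medskip

{\bf Zero scalar curvature.} In \cite[Corollary 1.1]{AP}, scalar flat
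metrics are obtained by gluing along a path of \K\ classes and applying
the intermediate value theorem. The present method produces them
directly.

\begin{corol}
In Theorem~\ref{th:main}, suppose that $(M,\omega)$ is nondegenerate,
that $\s(\omega)=0$ and that $c_1(M)\neq0$ in real cohomology. Then
$M_\e$ carries a \K\ form of zero scalar curvature for all small $\e$.
\end{corol}

\begin{proof}
Take $d=1$ and $\beta_1=\Ric(\omega)-\ddb w$, with $w$ chosen so that
$\beta_1$ vanishes near the $p_j$. By (\ref{eq:lich}),
$\int\cL\beta_1=\int|\Ric(\omega)|^2>0$. Since the kernel of $\cD$
consists of the constants, (\ref{eq:E}) remains positive definite
without its last term. Delete the term $\nu=\int\varphi$ from $E$, $P$,
$F_\e$ and $Q_\e$. Sections 5 and 6 apply unchanged, and (\ref{eq:F})
now reads $\s(\omega_\e+h)=0$.
\end{proof}

\end{document}
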